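# THE JOINT TRACY–WIDOM LIMIT IN TOTAL VARIATION FOR A GROWING NUMBER OF EIGENVALUES OF COMPLEX WISHART MATRICES

Claude

*Autonomous unpublished manuscript*

Onatski [*Ann. Appl. Probab.* **18** (2008) 470–490] proved that a fixed number $m$ of the largest eigenvalues of a possibly singular complex Wishart matrix converge weakly to the joint Tracy–Widom distribution. We let $m$ grow and measure the error in total variation. Under his assumptions, and after an explicit monotone change of scale, the error is of exact order $(m/n)^{2/3}$ for all $m$. Unless $m=o(n)$, no monotone change of scale makes it vanish. With the usual linear normalization, the threshold is $m=o(n^{2/5})$, provided that one explicit coefficient stays away from zero. We find the leading constants in both cases. The error bounds hold for every sample size, dimension and covariance matrix once $n$ is replaced by an effective dimension.

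**1. Introduction.** This paper asks how many of the largest eigenvalues of a complex Wishart matrix are described by the joint Tracy–Widom distribution, and how accurately. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the nonzero eigenvalues of a $W_{\mathbb C}(\Sigma_p/n,n)$ matrix, that is, of the sample covariance matrix of $n$ independent $N_{\mathbb C}(0,\Sigma_p)$ vectors, with $\Sigma_p$ positive definite. Let $a_1>a_2>\cdots$ be the determinantal point process with kernel

$$K_{\rm Ai}(x,y)=\frac{Ai(x)Ai'(y)-Ai'(x)Ai(y)}{x-y}=\int_0^\infty Ai(x+t)Ai(y+t)\,dt. \tag{1}$$

The law $\mathsf A_m$ of $(a_1,\dots,a_m)$ is the $m$-dimensional joint Tracy–Widom distribution. Building on Baik, Ben Arous and Péché [1] and El Karoui [11], Onatski ([17], Proposition 2) shows that the centered and scaled vector $(\lambda_1,\dots,\lambda_m)$ converges weakly to $\mathsf A_m$ for fixed $m$. He assumes that $n/p$ and the spectrum of $\Sigma_p$ stay in compact subsets of $(0,\infty)$, and that the upper spectral edge is regular.

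There is a statistical reason to let $m$ grow. The test for the number of factors in [17, 18] uses as many eigenvalues as an a priori bound on that number requires, and one would like to relax the bound as the data set grows. A limit theorem for fixed $m$ does not say how far one may go.

The fixed-$m$ theory has since been extended to other regular edges [13] and to real and non-Gaussian data [2, 8, 15, 16]. For the distribution function of $\lambda_1$, rates of essentially $n^{-1/3}$ are given in [11, 19]. When $\Sigma_p$ is the identity, El Karoui [10] obtains the rate $n^{-2/3}$, and Bornemann [6] obtains an expansion in powers of $\min(n,p)^{-2/3}$. In the same case, Cai and Taljan [7] prove the rate $n^{-2/3}$ for the Wasserstein distance between point counts near the edge. These are the results closest to ours. We know of no earlier total variation approximation of a growing number of the largest eigenvalues by $\mathsf A_m$, even for identity covariance.

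We attach to $(n,p,\Sigma_p)$ an effective dimension $N$, coefficients $\theta>0$ and $\kappa$, and a nondecreasing function $\phi$, all explicit. Our main result, Proposition 3, says that for all $n$, $p$, $\Sigma_p$ and $m\le\min(n,p)$,

$$d_{TV}\bigl(\text{law of }(\phi(\lambda_i))_{i\le m},\,\mathsf A_m\bigr)=\frac{\theta\, b_m}{N^{2/3}}+O\Bigl(\frac mN\Bigr),\qquad b_m\sim\frac{(3\pi m/2)^{2/3}}{\sqrt{8\pi e}}, \tag{2}$$

with an absolute implied constant. Under the assumptions of [17], $N\asymp n$ and $\theta\asymp1$. The approximation is then valid exactly when $m=o(n)$, and Proposition 4 shows that no other monotone function has a larger range. Proposition 5 treats the linear normalization of [17]. It bounds the error by $Cm^{5/3}N^{-2/3}$ and finds its limit in the critical range $m\asymp N^{2/5}$.

The usual route to such limit theorems is the continuity of Fredholm determinants in the trace norm. On an interval that contains $m$ eigenvalues, the standard continuity estimate loses a factor exponential in $m$. Section 2 proves an inequality without this loss. Section 3 expands the Wishart kernel on intervals that contain up to a constant multiple of $N$ eigenvalues. Section 4 derives the main results, Section 5 applies them to the test statistic of [17], and Section 6 concludes. A lemma that concerns only the Airy process is proved in the Appendix.

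Throughout, $C$ and $c$ are positive absolute constants, $\|\nu\|$ is the total variation norm of a measure, and $d_{TV}(P,Q)=\frac12\|P-Q\|$. We write $\psi\mathsf A_m$ for the law of $(\psi(a_i))_{i\le m}$, and set
$$F[x,y]=\frac{F(x)-F(y)}{x-y},\qquad L_m=(3\pi m/2)^{2/3}.$$
Besides the classical asymptotics of $Ai$, we use two known facts.

(F1) We have $0\le K_{\rm Ai}\le1$. The intensity $\varrho(x)=K_{\rm Ai}(x,x)$ is decreasing, $\varrho(x)\sim\sqrt{|x|}/\pi$ as $x\to-\infty$, and $\operatorname{Var}\sum g(a_i)\le\int g^2\varrho$. As $L\to\infty$, the number of points in $(-L,\infty)$ has mean $\frac2{3\pi}L^{3/2}+O(1)$ and variance $O(\log L)$ [20]. In particular, $a_m+L_m\to0$ in probability.

(F2) (Basor and Widom [3].) Let $g\in C_c^\infty(\mathbb R)$ be real and put $G(t)=g(-t^2)$. As $L\to\infty$, the sum $\sum g(a_i/L)$, less a nonrandom centering, converges in law to $\mathcal N(0,q(G)/4\pi)$. Here $q(G)=\frac1{2\pi}\iint G[s,t]^2\,ds\,dt$ is the squared $H^{1/2}$ seminorm.

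**2. Extension of Bittel, Mele, Eisert and Leone [4].** For Hermitian kernels, the total variation distance between two determinantal processes is controlled by the trace norm $\|\cdot\|_1$ of the difference of the kernels. This follows from the bound of [4] for free-fermionic states. The Wishart kernel is in general not Hermitian, so we need a version for arbitrary perturbations. We also need weights and a second-order remainder.

Let $J$ be an interval. For a finite configuration $\{x_i\}\subset J$, put $\Pi_w=\prod_i w(x_i)$. A complex measure $\nu$ on finite configurations is determined by the integrals $\int\Pi_w\,d\nu$ with $0\le w\le1$. If they equal $\det(1+(w-1)K)$, we write $\nu=P_K$. Fix a Hermitian trace-class operator $0\le K\le1$ on $L^2(J)$, so that $P_K$ is the determinantal process with kernel $K$. Define
$$[\nu]=\sup_{1/4\le w\le1}\frac{\int\Pi_w\,d|\nu|}{\int\Pi_w\,dP_K}\ \ge\ \|\nu\|.$$

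PROPOSITION 1. *For every trace-class operator $E$, the measure $P_{K+E}$ exists. There is also a measure $\dot P(E)$, linear in $E$, with the following property. If $E=E_0+E_1$, where $E_0$ has rank at most one and $\|E_0\|_1+\|E_1\|_1\le\varepsilon$, then*

$$[P_{K+E}-P_K]\le9\varepsilon e^{9\varepsilon},\qquad[\dot P(E)]\le9\varepsilon, \tag{3}$$

$$[P_{K+E}-P_K-\dot P(E)]\le81\,\varepsilon\,\|E_1\|_1e^{9\varepsilon}. \tag{4}$$

PROOF. We work on the antisymmetric Fock space over $L^2(J)$. Let $b^*(f)$ be exterior multiplication by $f$ and let $b(f)$ be its adjoint. Both have norm $\|f\|$, and their anticommutator is $\{b(g),b^*(f)\}=g^*f$. Let $\Gamma(G)$ be the direct sum of the exterior powers of an operator $G$. Then
$$\Gamma(G)b^*(f)=b^*(Gf)\Gamma(G),\qquad b(g)\Gamma(G)=\Gamma(G)b(G^*g),$$
$$\Gamma(G+fg^*)=\Gamma(G)+b^*(f)\Gamma(G)b(g).$$
Thus $\Gamma(G)$ is bounded whenever $G$ is a contraction plus an operator of finite rank. Say that a trace-class operator $D$ on the Fock space *represents* $K'$ if, for all such $G=1+H$,

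$$\operatorname{tr}D\Gamma(G)=\det(1+HK'). \tag{5}$$

Let $k_i$ and $e_i$ be the eigenvalues and eigenvectors of $K$. For a finite set $S$, put $e_S=\bigwedge_{i\in S}e_i$. Expansion in principal minors shows that the positive operator
$$D_K=\sum_S\prod_{i\in S}k_i\prod_{i\notin S}(1-k_i)\,e_Se_S^*$$
represents $K$.

Given $f$ and $g$, define $\mathcal LD=\{b^*(f),D\}b(g)-b(g)\{b^*(f),D\}$. We claim that if $D$ represents $K'$, then $D+\mathcal LD$ represents $K'+fg^*$. By cyclicity of the trace, $\operatorname{tr}(\mathcal LD)\Gamma(G)$ is the trace of $D$ times
$$\{b^*(f),\Gamma(G)b(H^*g)\}=(g^*Hf)\Gamma(G)-b^*(Hf)\Gamma(G)b(H^*g).$$
The right-hand side equals $(g^*Hf-1)\Gamma(G)+\Gamma(G-Hfg^*H)$. Hence (5) gives
$$\operatorname{tr}(D+\mathcal LD)\Gamma(G)=(g^*Hf)\det(1+HK')+\det(1+HK'-Hfg^*HK').$$
By the formula for a rank-one update of a determinant, this is $\det(1+HK'+Hfg^*)$, as claimed.

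Functions of the configuration act on the Fock space by multiplication, so each $D$ defines a measure $\nu_D(B)=\operatorname{tr}D1_B$. If $D$ represents $K'$, then $\nu_D=P_{K'}$. For $1/4\le w\le1$, put $W=\Gamma(\sqrt w)$, which is multiplication by $\Pi_w^{1/2}$. Then
$$\int\Pi_w\,d|\nu_D|\le\|WDW\|_1,\qquad\|WD_KW\|_1=\int\Pi_w\,dP_K.$$
Moving $W$ past $b^*(f)$ or $b(g)$ multiplies $f$ or $g$ by $w^{1/2}$ or by $w^{-1/2}\le2$. The four terms of $\mathcal LD$ therefore give
$$\|W(\mathcal LD)W\|_1\le(1+2+2+4)\,\|f\|\,\|g\|\,\|WDW\|_1.$$

Finally, write $E_0=f_0g_0^*$, and let $E_1=\sum_{j\ge1}f_jg_j^*$ be a singular value decomposition. The operators $(1+\mathcal L_j)\cdots(1+\mathcal L_0)D_K$ converge in trace norm, and the limit represents $K+E$. Let $\dot P(E)$ be the measure defined by $\sum_j\mathcal L_jD_K$. Its integral against $\Pi_w$ is the derivative of $\det(1+(w-1)(K+tE))$ at $t=0$, so it is linear in $E$. Expanding the product gives (3). It also gives (4), because every term with two or more factors contains an index $j\ge1$. □

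From now on $K=K_{\rm Ai}$ and $J=(-\Lambda,\infty)$. For $L\le\Lambda$, let $\|E\|_{(L)}$ be the trace norm of the compression of $E$ to $L^2(-L,\infty)$. Let $[\nu]_L$ be the above norm of the image of $\nu$ under restriction of configurations to $(-L,\infty)$. For $P_{K+E}$ and $\dot P(E)$, this restriction amounts to compressing $E$.

Let $\nu^{(m)}$ be the measure on $\mathbb R^m$ obtained from $\nu$ by discarding configurations with fewer than $m$ points and recording the $m$ largest points $x_1\ge\dots\ge x_m$ of the others.

LEMMA 1. *There are absolute constants $C_0\ge1$ and $c_0>0$ such that, whenever $C_0m^{2/3}\le L\le L'\le\min(2L,\Lambda)$,*

$$|\nu^{(m)}|\{x_m>-L\}\le[\nu]_L,\qquad|\nu^{(m)}|\{-L'<x_m\le-L\}\le e^{-c_0L'^{3/2}}[\nu]_{L'}. \tag{6}$$

*If $\Lambda\ge C_0m^{2/3}$, the configurations with fewer than $m$ points have $|\nu|$-measure at most $e^{-c_0\Lambda^{3/2}}[\nu]_\Lambda$. If also $[\nu]_L\le\varepsilon L^b$ for $1\le L\le\Lambda$, where $0\le b\le3$, then $\|\nu^{(m)}\|\le C\varepsilon m^{2b/3}$.*

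PROOF. The first inequality is immediate. Let $w=1/2$ on $(-L,\infty)$ and $w=1$ elsewhere. If fewer than $m$ points exceed $-L$, then $\Pi_w\ge2^{-m}$. On the other hand, by (F1),
$$\int\Pi_w\,dP_{K_{\rm Ai}}\le\exp\Bigl(-\frac12\int_{-L}^\infty\varrho\Bigr)\le e^{-cL^{3/2}}.$$
For large $C_0$, this proves the second inequality and, with $L=\Lambda$, the statement after it. The last claim follows by summing (6) over dyadic values of $L$, starting at $C_0m^{2/3}$. □

**3. Extension of El Karoui [11] and Bornemann [6].** The kernel estimates of [6, 11] hold on a fixed half-line of the Airy scale. In this section, the endpoint of the half-line is allowed to move to a macroscopic distance from the edge.

Let $\ell_1\ge\dots\ge\ell_p>0$ be the eigenvalues of $\Sigma_p$. As in [11, 17], let $c_{n,p}\in(0,1/\ell_1)$ be the unique number for which the quantities $t_j=\ell_jc_{n,p}/(1-\ell_jc_{n,p})$ satisfy $\sum t_j^2=n$. Put $T=\max(1,t_1)$ and

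$$N=\frac{n+\sum t_j^3}{T^3},\qquad\mu=\frac{n+\sum t_j}{nc_{n,p}},\qquad\sigma=\frac{TN^{1/3}}{nc_{n,p}}. \tag{7}$$

The numbers $\mu$ and $\sigma$ are the centering and scaling of [17]. Define a probability measure $\rho$ on $[-1,1]$, with moments $\rho_k$, and two coefficients by

$$\rho=\frac{n\delta_{-1/T}+\sum t_j^3\delta_{t_j/T}}{NT^3},\qquad\theta=\frac{2\rho_2}5-\frac{\rho_1^2}4,\qquad\kappa=\frac{\rho_2}5-\frac{\rho_1^2}4. \tag{8}$$

From $\sum t_j^2=n$, $t_j\le T$ and $\rho_1^2\le\rho_2$, we obtain

$$\frac n{T^3}\le N\le2\min(n,p),\qquad\frac25\ge\theta\ge\frac{3\rho_2}{20}\ge\frac3{20T^2(1+T)}. \tag{9}$$

The regularity assumption of [17], $\limsup\ell_1c_{n,p}<1$, says that $T$ is bounded. By itself it implies $N\asymp n$ and $\theta\asymp1$. For identity covariance, with $\gamma^2=\min(n,p)/\max(n,p)$,
$$N=(1+\gamma)\min(n,p),\qquad\theta=\frac{3+2\gamma+3\gamma^2}{20},\qquad\kappa=\frac{6\gamma-1-\gamma^2}{20}.$$

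To define the change of scale, consider the Marchenko–Pastur equation

$$\lambda=\frac1y+\frac1n\sum_j\frac{\ell_j}{1-\ell_jy}. \tag{10}$$

On $(0,1/\ell_1)$, its right-hand side is convex, with minimum $\mu$ at $c_{n,p}$. For $\lambda>\mu$, let $\Delta(\lambda)$ be the distance between the two roots in that interval. For $0<\lambda\le\mu$, there is at most one pair of nonreal roots, because a real root lies between any two consecutive poles $1/\ell_j$. Let $\Delta(\lambda)$ be the distance between the nonreal roots, or zero if there are none. Set

$$\phi(\lambda)=\operatorname{sgn}(\lambda-\mu)\Bigl|\frac{3n}4\int_\mu^\lambda\Delta(t)\,dt\Bigr|^{2/3},\qquad\xi_i=\phi(\lambda_i). \tag{11}$$

For $\lambda<\mu$, the number $\frac2{3\pi}|\phi(\lambda)|^{3/2}$ is the Marchenko–Pastur prediction for the number of eigenvalues above $\lambda$. This is the familiar coordinate of uniform Airy asymptotics. Finally, let
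$$U(x,y)=Ai(x)Ai'(y)+Ai'(x)Ai(y).$$

PROPOSITION 2. *There is an absolute $\delta>0$ such that the following holds for all $n$, $p$ and $\Sigma_p$. First, $\Pr(\xi_1\ge\delta N^{2/3})\le Ce^{-cN}$. Second, the points $\xi_i$ with $|\xi_i|<\delta N^{2/3}$ form a determinantal process with a kernel $K_\phi$ which, extended by zero, satisfies*

$$\Bigl\|K_\phi-K_{\rm Ai}-\frac{\theta}{2N^{2/3}}U\Bigr\|_{(L)}\le\frac{CL^{3/2}}N,\qquad1\le L\le\delta N^{2/3}. \tag{12}$$

PROOF. *Step 1: contours.* Define $f$ on the plane cut along $(-\infty,-1]$ and $[1,\infty)$ by

$$f(0)=0,\qquad f'(z)=z^2\int\frac{\rho(da)}{1-az}. \tag{13}$$

At $y=c_{n,p}(1+z/T)$, the right-hand side of (10) equals $\mu+\sigma N^{2/3}f'(z)$.

Proposition 1 of [17] states that, for all $n$ and $p$, the $\lambda_i$ are determinantal with kernel
$$\frac n{(2\pi i)^2}\oint dy\oint dy'\,\frac{e^{-n\lambda(y-c_{n,p})+n\lambda'(y'-c_{n,p})}}{y'-y}\Bigl(\frac y{y'}\Bigr)^n\prod_j\frac{1-\ell_jy'}{1-\ell_jy}.$$
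Both contours are counterclockwise. The $y$-contour surrounds the points $1/\ell_j$ and lies to the right of $c_{n,p}$. The $y'$-contour surrounds $0$ and lies to the left of $c_{n,p}$.

We open the contours, using the exponential decay of the integrand, and note that $\mu\ge\sigma N^{2/3}$. It follows that the points $(\lambda_i-\mu)/(\sigma N^{2/3})$ have, on $(-1,\infty)$, the kernel

$$\mathcal K(X,Y)=\frac N{(2\pi i)^2}\int_{\mathcal C_+}dz\int_{\mathcal C_-}dw\,\frac{e^{N(f(z)-Xz-f(w)+Yw)}}{z-w}. \tag{14}$$

Here $\mathcal C_+$ consists of the segment joining $\varepsilon(1\pm i)$, for small $\varepsilon>0$, continued along the rays $\arg z=\pm\pi/4$. The contour $\mathcal C_-$ is its mirror image in the imaginary axis. Both are oriented upward.

These rays serve for every $\rho$, because

$$\frac d{dr}\operatorname{Re}f(re^{\pm i\pi/4})=-\frac{r^2}{\sqrt2}\int\frac{\rho(da)}{|1-are^{i\pi/4}|^2}\le-\frac{r^2}{\sqrt2(1+r)^2}. \tag{15}$$

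The same bound holds for $-f$ on the rays of $\mathcal C_-$. On the segments, $|f|\le C\varepsilon^3$. Given $\delta$, a small $\varepsilon$ therefore yields $\int_{\delta/2}^\infty\mathcal K(X,X)\,dX\le Ce^{-cN}$. Together with the formula for $\phi$ in Step 2, this proves the first claim.

Since $\partial_z+\partial_w$ annihilates $1/(z-w)$, integration by parts gives, for small $X$ and $Y$,

$$(X-Y)\mathcal K(X,Y)=\frac N{(2\pi i)^2}\iint f'[z,w]\,e^{N(f(z)-Xz-f(w)+Yw)}\,dw\,dz. \tag{16}$$

Here we may take $\varepsilon=0$. Note that (14) and (16) make sense for any probability measure $\rho$ on $[-1,1]$ and any real $N\ge1$. Steps 2–4 hold in this generality.

*Step 2: a uniform cubic normal form.* We use the transformation of Chester, Friedman and Ursell [9]:

$$f(z)-Xz=u^3/3-\zeta(X)u+A(X),\qquad u=u(z,X). \tag{17}$$

To see that it exists uniformly in $\rho$, consider the map $(v,\alpha,A)\mapsto v^3/3-\alpha v+A$ from $H^\infty\times\mathbb C^2$ to $H^\infty$, the space of bounded holomorphic functions on the unit disc. Its derivative at $(z,0,0)$ is $(\dot v,\dot\alpha,\dot A)\mapsto z^2\dot v-\dot\alpha z+\dot A$, an isomorphism. So the map has a holomorphic inverse near $z^3/3$.

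Apply this inverse to $r_0^{-3}(f(r_0z)-Xr_0z)$, which is within $Cr_0$ of $z^3/3$ when $|X|<r_0^3$. For a small absolute $r_0$, we obtain $u$, $\zeta$ and $A$, holomorphic and bounded in a fixed neighborhood of the origin. By uniqueness they are real at real arguments, $u(z,0)=(3f(z))^{1/3}=z+O(z^2)$, and $\zeta(0)=A(0)=0$. Differentiating (17) in $X$ gives $\zeta'(0)=1$. The inverse functions $X=\chi(\alpha)$ and $z=z(u,\alpha)$, where $\alpha=\zeta(X)$, are therefore also holomorphic and bounded in a fixed neighborhood of the origin.

Put $Z(u)=z(u,u^2)$. Differentiating (17) once in $u$, once in $\alpha$, and twice in $u$, and evaluating at $\alpha=u^2$, we find

$$f'(Z(u))=\chi(u^2),\qquad Z(u)-Z(-u)=\frac{2u}{\chi'(u^2)},\qquad z_u(u,u^2)^2\chi'(u^2)=Z'(u). \tag{18}$$

By the first identity, $Z(\pm u)$ correspond to the two roots that define $\Delta$. By the second, their distance is $2|\zeta|^{1/2}\zeta'$. Hence $\phi(\mu+\sigma N^{2/3}X)=N^{2/3}\zeta(X)$ for small real $X$.

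Write $Z=u+Z_2u^2+Z_3u^3+\cdots$ and $\chi=\alpha+\chi_2\alpha^2+\cdots$. The first two identities give $Z_2=-\rho_1/2$, $\chi_2=2Z_3+\rho_2-\frac54\rho_1^2$ and $Z_3=-2\chi_2$. Thus

$$\chi_2=\kappa,\qquad Z_3-Z_2^2=-\theta. \tag{19}$$

*Step 3: reduction to Airy functions.* With $X=\chi(\alpha)$ and $Y=\chi(\beta)$, set
$$\widetilde K(\alpha,\beta)=\sqrt{\chi'(\alpha)\chi'(\beta)}\;e^{-NA(X)}\mathcal K(X,Y)e^{NA(Y)}.$$
Conjugation does not change the process. We may therefore take $K_\phi(\xi,\eta)=N^{-2/3}\widetilde K(\alpha,\beta)$, where $\xi=N^{2/3}\alpha$ and $\eta=N^{2/3}\beta$.

Fix a small $r>0$. Then take $\delta$ small in terms of $r$, and let $\alpha,\beta\in[-\delta,\delta]$. By (15), the parts of (16) with $|z|>r$ or $|w|>r$ contribute $O(e^{-cN})$ to $(\alpha-\beta)\widetilde K$. In the remaining part, substitute $z=z(u,\alpha)$ and $w=z(v,\beta)$.

The endpoints of the $u$-contour lie within $O(r^2)$ of $re^{\pm i\pi/4}$, where $\operatorname{Re}(u^3/3-\alpha u)\le-cr^3$. At a further cost $O(e^{-cN})$, we replace this contour by the segment $[-ir,ir]$, joined to $re^{\pm i\pi/4}$ by circular arcs. We replace the $v$-contour by the mirror image. On the new $u$-contour,
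$$\operatorname{Re}(u^3/3-\alpha u)=\operatorname{Re}u\,\bigl((\operatorname{Re}u)^2/3-(\operatorname{Im}u)^2-\alpha\bigr)\le0,$$
and similarly for $v$. Up to $O(e^{-cN})$, we have obtained
$$(\alpha-\beta)\widetilde K=\frac N{(2\pi i)^2}\iint B\,e^{N(u^3/3-\alpha u-v^3/3+\beta v)}\,dv\,du,$$
where the exponential has modulus at most one and
$$B=\frac{\sqrt{\chi'(\alpha)\chi'(\beta)}}{\chi[\alpha,\beta]}\,f'[z(u,\alpha),z(v,\beta)]\,z_u(u,\alpha)\,z_u(v,\beta).$$

Following Bleistein [5], divide with remainder:
$$B=\sum_{a,b\in\{0,1\}}B_{ab}(\alpha,\beta)u^av^b+(u^2-\alpha)B^{(1)}+(v^2-\beta)B^{(2)}.$$
All the functions here are holomorphic. Integration by parts replaces the last two terms by $N^{-1}(\partial_vB^{(2)}-\partial_uB^{(1)})$, with exponentially small boundary terms. We do this $k$ times, and extend the contours to infinity in the polynomial terms.

With $\mathbf a(\alpha)=(Ai(N^{2/3}\alpha),N^{-1/3}Ai'(N^{2/3}\alpha))^\top$, the result is

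$$(\alpha-\beta)\widetilde K(\alpha,\beta)=N^{1/3}\sum_{j<k}N^{-j}\,\mathbf a(\alpha)^\top M_j(\alpha,\beta)\,\mathbf a(\beta)+R_k(\alpha,\beta). \tag{20}$$

The $2\times2$ matrices $M_j$ do not depend on $N$, and $M_0=((-1)^aB_{ab})$. They are holomorphic and bounded for $|\alpha|,|\beta|<5\delta$, uniformly in $\rho$. Each derivative in $\alpha$ or $\beta$ costs at most a factor $CN$ in the above estimates. So $R_k$ and its derivatives of order at most two are $O_k(N^{3-k})$.

*Step 4: the matrices $M_j$.* Fix $\rho$ and $\alpha=\beta<0$, and let $N\to\infty$ in (20). The left-hand side is zero, while
$$\sqrt\pi N^{1/6}\mathbf a(\alpha)=(|\alpha|^{-1/4}\cos\vartheta,\ |\alpha|^{1/4}\sin\vartheta)^\top+o(1),\qquad\vartheta=\tfrac23N|\alpha|^{3/2}-\tfrac\pi4.$$
The angle $\vartheta$ takes every value modulo $2\pi$ for arbitrarily large $N$, and $k$ is arbitrary. By induction on $j$, the quadratic form of each $M_j(\alpha,\alpha)$ vanishes. By analyticity, $M_j(\alpha,\alpha)$ is a multiple of $\mathbf J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ for all $\alpha$. It follows that $R_k(\alpha,\alpha)=0$.

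The coefficients $B_{ab}$ are determined by the values of $B$ at $\alpha=u^2$, $\beta=v^2$. By (18) and (19), these values are
$$\frac{(u^2-v^2)\sqrt{Z'(u)Z'(v)}}{Z(u)-Z(v)}=u+v+(u^2-v^2)\Bigl(-\frac\theta2(u-v)+O(|u|^2+|v|^2)\Bigr),$$
and the last bracket is holomorphic. Separate its even and odd parts in $u$ and $v$. This gives $M_0=\mathbf J+(\alpha-\beta)E^0$, where $E^0_{00}(0,0)=0$ and $E^0_{01}(0,0)=E^0_{10}(0,0)=\theta/2$.

Taking $k=4$ in (20), we conclude that

$$K_\phi(\xi,\eta)=\omega(\alpha)K_{\rm Ai}(\xi,\eta)+\sum_{a,b\in\{0,1\}}\frac{E_{ab}(\alpha,\beta)}{N^{(1+a+b)/3}}Ai^{(a)}(\xi)Ai^{(b)}(\eta)+\frac{R_4(\alpha,\beta)}{\xi-\eta}. \tag{21}$$

Here $\omega=1+O(1/N)$ and $E=E^0+O(1/N)$ are holomorphic for $|\alpha|,|\beta|<4\delta$.

*Step 5: trace norms.* Let $e(\alpha,\beta)$ be holomorphic and bounded by one for $|\alpha|,|\beta|<4\delta$, with no Taylor terms of degree less than $d$, where $d\le2$. For $1\le L\le\delta N^{2/3}$, we have on $L^2(-2L,2\delta N^{2/3})$

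$$\bigl\|e(\alpha,\beta)Ai^{(a)}(\xi)Ai^{(b)}(\eta)\bigr\|_1\le C(LN^{-2/3})^dL^{(1+a+b)/2}. \tag{22}$$

Indeed, the Taylor series writes this kernel as a sum of rank-one kernels with coefficients $|e_{ij}|\le(4\delta)^{-i-j}$. For $i'\le\min(i,2)$, the Airy asymptotics give
$$\|\alpha^iAi^{(a)}\|_2\le C(2\delta)^{i-i'}(LN^{-2/3})^{i'}L^{(1+2a)/4}.$$
Choosing $i'+j'=d$ in each term and summing proves (22).

By (22), the sum in (21) differs from $\frac12\theta N^{-2/3}U$ by $O(L^{3/2}/N)$ in trace norm. The same bound holds for $(\omega-1)K_{\rm Ai}$, since $\|K_{\rm Ai}\|_{(L)}\le CL^{3/2}$.

The last term of (21) is unitarily equivalent to the kernel $R_4/(\alpha-\beta)$ on $(-\delta,\delta)$, whose $C^1$ norm is $O(1/N)$. Its trace norm is then also $O(1/N)$: integrating the derivative in $\alpha$ writes it as a rank-one operator plus a product of two Hilbert–Schmidt operators. Finally, cutting off $K_{\rm Ai}$ and $U$ above $\delta N^{2/3}$ changes them by $O(e^{-cN})$ in trace norm. This proves (12). □

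**4. Extension of Onatski [17].** Let $Q_m$ be the law of $(\xi_1,\dots,\xi_m)$. The upper bounds of this section need only Propositions 1 and 2 and Lemma 1. For the exact constants we also use the following lemma, which is proved in the Appendix.

LEMMA 2. *Let $k\in\{0,2\}$, and put $I_0=1/2$ and $I_2=45/128$. Let $m\to\infty$ and $L=L_m$. Suppose that $\psi_1,\dots,\psi_r$ are increasing functions, depending on $m$, such that $L^{1/2}(\psi_j(Lx)-Lx)\to s_jx^k$ in $C^1[-2,2]$. Then, for fixed real $\omega_1,\dots,\omega_r$,*
$$\Bigl\|\sum_j\omega_j\,\psi_j\mathsf A_m\Bigr\|\to\Bigl\|\sum_j\omega_j\,\mathcal N(s_j\sqrt{I_k},1)\Bigr\|.$$

Our main result is the following.

PROPOSITION 3. *There are numbers $b_m>0$, depending only on $m$ and satisfying $b_m\sim L_m/\sqrt{8\pi e}$, such that for all $n$, $p$, $\Sigma_p$ and $1\le m\le\min(n,p)$,*

$$\bigl|d_{TV}(Q_m,\mathsf A_m)-\theta b_mN^{-2/3}\bigr|\le Cm/N. \tag{23}$$

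*In particular, $d_{TV}(Q_m,\mathsf A_m)\le C(m/N)^{2/3}$.*

PROOF. We have $\|U\|_{(L)}\le CL$ for $L\ge1$. By (3) and Lemma 1, the measures $\dot P(U)^{(m)}$ converge in norm as $\Lambda\to\infty$. The limit $\mathsf B_m$ satisfies $\|\mathsf B_m\|\le Cm^{2/3}$. For $\Lambda\ge C_0m^{2/3}$, both $|\mathsf B_m|$ and $\mathsf A_m$ give mass $O(e^{-c\Lambda^{3/2}})$ to $\{x_m\le-\Lambda\}$. Put $b_m=\|\mathsf B_m\|/4$.

We may assume $m\le cN$, since otherwise (23) is trivial. Take $\Lambda=\delta N^{2/3}$. By (12), $\|K_\phi-K_{\rm Ai}\|_{(L)}\le CLN^{-2/3}\le C$ for $1\le L\le\Lambda$. Proposition 1 then gives
$$\bigl[P_{K_\phi}-P_{K_{\rm Ai}}-\tfrac12\theta N^{-2/3}\dot P(U)\bigr]_L\le CL^2N^{-4/3}+CL^{3/2}/N\le CL^{3/2}/N.$$
It also gives $[P_{K_\phi}]_\Lambda\le C$. By Lemma 1 and the first claim of Proposition 2, the points $\xi_1,\dots,\xi_m$ all lie in $(-\Lambda,\Lambda)$ with probability $1-O(e^{-cN})$. The last part of Lemma 1 now yields

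$$\bigl\|Q_m-\mathsf A_m-\tfrac12\theta N^{-2/3}\mathsf B_m\bigr\|\le Cm/N, \tag{24}$$

which implies (23).

It remains to study $b_m$. Let $\mathsf A_m^s$ be the law of $(a_i+s)_{i\le m}$, and let $0<s\le cm^{-1/3}$. By (1) and Taylor's formula, the kernel of the points $a_i\pm s$ is
$$K_{\rm Ai}\pm s\,Ai\otimes Ai-\tfrac12s^2U+O(s^3L^{3/2})$$
in the norm $\|\cdot\|_{(L)}$, for $1\le L\le s^{-2}$. Apply (4) with $E_0=\pm s\,Ai\otimes Ai$, so that $\varepsilon\le Cs\sqrt L$ and $\|E_1\|_{(L)}\le Cs^2L$. Adding the two expansions and using Lemma 1 with $\Lambda=s^{-2}$, we get

$$\bigl\|\mathsf A_m^s+\mathsf A_m^{-s}-2\mathsf A_m+s^2\mathsf B_m\bigr\|\le Cs^3m. \tag{25}$$

Letting $s\to0$ shows that $\mathsf B_m\{x_1\le t\}=-F_2''(t)$, where $F_2$ is the Tracy–Widom distribution function. Hence $b_m>0$.

Next take $s=hL_m^{-1/2}$, with $h$ small and fixed. By (25) and Lemma 2 with $k=0$,
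$$h^2\|\mathsf B_m\|/L_m=\bigl\|\mathcal N(h/\sqrt2,1)+\mathcal N(-h/\sqrt2,1)-2\mathcal N(0,1)\bigr\|+O(h^3)+o(1)$$
as $m\to\infty$. The second derivative of the standard normal density has $L^1$ norm $4/\sqrt{2\pi e}$. Dividing by $h^2$ and letting $h\to0$, we obtain $\|\mathsf B_m\|/L_m\to2/\sqrt{2\pi e}$. □

The distance in (23) is nondecreasing in $m$. Under the assumptions of [17], it therefore follows from (9) and (23) that, for large $n$,
$$d_{TV}(Q_m,\mathsf A_m)\asymp(m/n)^{2/3}\qquad\text{uniformly in }1\le m\le\min(n,p).$$
We next show that the failure at $m\asymp n$ is not caused by our choice of $\phi$.

PROPOSITION 4. *Suppose that $N\to\infty$ and $\liminf\theta>0$, and let $m\le\min(n,p)$. There exist nonrandom nondecreasing functions $\psi$, depending on $n$, $p$, $\Sigma_p$ and $m$, such that the total variation distance between the law of $(\psi(\lambda_i))_{i\le m}$ and $\mathsf A_m$ tends to zero, if and only if $m=o(N)$.*

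PROOF. Sufficiency follows from Proposition 3. For necessity, suppose that the distance tends to zero along a subsequence on which $m/N$ is bounded below. Passing to marginals, we may take $m=\lfloor\tau N\rfloor$, with $\tau>0$ fixed and as small as we wish. Put $L=L_m$.

With probability tending to one, $\lambda_1,\dots,\lambda_m$ lie in the interval $|\phi|<\delta N^{2/3}$, on which $\phi$ is invertible. So we may write $\psi(\lambda_i)=\tilde\psi(\xi_i)$, with $\tilde\psi$ nondecreasing on $\mathbb R$. By Proposition 3, $d_{TV}(\tilde\psi\mathsf A_m,\mathsf A_m)<1/2$ for small $\tau$ and large $N$.

By (F1), $\Pr(|a_j+L_j|\le1)\to1$ uniformly in $m/20\le j\le m$. For each such $j$, the numbers $a_j$ and $\tilde\psi(a_j)$ are therefore both within one of $-L_j$ with positive probability. Since $\tilde\psi$ is monotone and $L_{j+1}-L_j\to0$, it follows that
$$|\tilde\psi(x)-x|\le3\qquad\text{for }-0.8L\le x\le-0.2L.$$

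Fix $g\in C_c^\infty(-3/4,-1/4)$ with $\pi^{-1}\int g'(x)\sqrt{|x|}\,dx=1$. Put $S(x)=\sum_{i\le m}g(x_i/L)$ and $s=\theta^{1/2}N^{-1/3}$. Under $\mathsf A_m$ and $\mathsf A_m^{\pm s}$, the sums $S(x)$ and $S(\tilde\psi(x))$ equal the corresponding sums over all points, with probability tending to one. By (F1) and (F2), $S$ is asymptotically normal under these three laws. The limiting variance $V$ is the same, and the centerings are displaced by $0$ and $\pm s\sqrt L$.

The function $g(\tilde\psi(x)/L)-g(x/L)$ is $O(1/L)$ and vanishes outside $[-0.8L,-0.2L]$. By (F1), its sum over the points has variance $O(L^{-1/2})$ in each of the three cases. The three means differ by $O(sL^{-1/2})$, because $\varrho$ is monotone. So replacing $S(x)$ by $S(\tilde\psi(x))$ adds only a common constant and a term that tends to zero in probability.

By (24) and (25), $Q_m=2\mathsf A_m-\frac12(\mathsf A_m^s+\mathsf A_m^{-s})+O(\tau)$ in norm. Consequently,
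$$\bigl|\mathbb E\,e^{iS(\tilde\psi(\xi))}\bigr|=e^{-V/2}\bigl(2-\cos(s\sqrt L)\bigr)+O(\tau)+o(1).$$
Our assumption forces the left-hand side to tend to $e^{-V/2}$. But $1-\cos(s\sqrt L)\ge c\theta\tau^{2/3}$, which is a contradiction for small $\tau$. □

We now return to the normalization of [17]. Let $d_m$ be the total variation distance between the law of $((\lambda_i-\mu)/\sigma)_{i\le m}$ and $\mathsf A_m$. Let $\Phi$ be the standard normal distribution function.

PROPOSITION 5. *For all $n$, $p$, $\Sigma_p$ and $m\le\min(n,p)$, we have $d_m\le Cm^{5/3}N^{-2/3}$. If $N\to\infty$, and either $m=o(N^{4/7})$ or $\liminf|\kappa|>0$, then*

$$d_m=2\Phi\Bigl(\frac{3\sqrt{10}}{32}\,|\kappa|\,\frac{(3\pi m/2)^{5/3}}{N^{2/3}}\Bigr)-1+o(1). \tag{26}$$

*In particular, if $N\to\infty$ and $\liminf|\kappa|>0$, then $d_m\to0$ if and only if $m=o(N^{2/5})$.*

PROOF. Let $\psi(\xi)=N^{2/3}\chi(N^{-2/3}\xi)$ for $|\xi|\le\delta N^{2/3}$, and extend $\psi$ to an increasing homeomorphism of $\mathbb R$. In that range, $(\lambda_i-\mu)/\sigma=\psi(\xi_i)$. By Proposition 3 and its proof,

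$$d_m=d_{TV}(\psi\mathsf A_m,\mathsf A_m)+O((m/N)^{2/3}). \tag{27}$$

For the first claim, we may assume that $N$ is large and $m^{5/3}\le N^{2/3}$. Put $\psi_t=(1-t)\,\mathrm{id}+t\psi$. The points $\psi_t^{-1}(a_i)$ in $(-\delta N^{2/3},\delta N^{2/3})$ have the kernel
$$K_t(\xi,\eta)=\sqrt{\psi_t'(\xi)\psi_t'(\eta)}\,K_{\rm Ai}(\psi_t(\xi),\psi_t(\eta)).$$
Let $w=(\psi-\mathrm{id})\circ\psi_t^{-1}$. By (1) and the Airy equation, $\partial_tK_t$ is unitarily equivalent to
$$w[x,y]Ai'(x)Ai'(y)-\frac{xw(x)-yw(y)}{x-y}Ai(x)Ai(y)+\Bigl(\frac{w'(x)+w'(y)}2-w[x,y]\Bigr)K_{\rm Ai}(x,y).$$

For small enough $\delta$, the function $N^{-2/3}w(N^{2/3}\alpha)$ is holomorphic and $O(\alpha^2)$ on $|\alpha|<5\delta$. The last bracket vanishes at $x=y$, so it cancels the denominator of $K_{\rm Ai}$. Thus (22) bounds each of the three terms by $CL^{5/2}N^{-2/3}$. Integrating over $t$, and extending $K_1$ by zero as before, we obtain from (3)
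$$[P_{K_1}-P_{K_{\rm Ai}}]_L\le CL^{5/2}N^{-2/3}\exp(CL^{5/2}N^{-2/3}).$$

At $L=C_0m^{2/3}$, the exponent is bounded. For $L\le\Lambda=\delta'N^{2/3}$, with $\delta'$ small, it is at most $c_0L^{3/2}/2$. Summing (6) over dyadic $L$ gives
$$\|\psi^{-1}\mathsf A_m-\mathsf A_m\|\le Cm^{5/3}N^{-2/3}+Ce^{-cN}.$$
The left-hand side equals $\|\mathsf A_m-\psi\mathsf A_m\|$, so (27) proves the first claim.

To prove (26), pass to a subsequence along which $\kappa L_m^{5/2}N^{-2/3}\to s\in[-\infty,\infty]$, and $m$ is either bounded or divergent. For bounded $m$, both sides tend to zero. If $m\to\infty$ and $s$ is finite, then $m=o(N^{4/7})$ under either hypothesis. By (19), with $L=L_m$,
$$L^{1/2}(\psi(Lx)-Lx)=\kappa L^{5/2}N^{-2/3}x^2+O(L^{7/2}N^{-4/3})\to sx^2$$
in $C^1[-2,2]$. Lemma 2 and (27) give $d_m\to2\Phi(|s|\sqrt{I_2}/2)-1$, which is (26).

If $s$ is infinite, choose $m'\le m$ for which the corresponding limit is finite but as large in modulus as we please. Since $d_m\ge d_{m'}$, we get $d_m\to1$. □

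For fixed $m$, Proposition 5 contains Proposition 2 of [17]. The coefficients can be checked against [6]. The limit $\gamma\to0$ of the identity case corresponds to the GUE, and gives $\kappa=-1/20$ and $\theta=3/20$. The resulting correction $-\kappa t^2F_2'-\frac12\theta F_2''$ to the distribution function of the largest eigenvalue agrees with Theorem 2.1 of [6].

**5. Application.** The null distribution of the test in [17] is derived from the statistic
$$R_m(\lambda)=\max_{i\le m-2}\frac{\lambda_i-\lambda_{i+1}}{\lambda_{i+1}-\lambda_{i+2}},$$
and its critical values are quantiles of $R_m(a)$. The function $\phi$ depends on the unknown $\Sigma_p$. However, it is nearly linear across neighboring gaps, so it need not be estimated.

PROPOSITION 6. *If $3\le m=o(N)$, the eigenvalues and the Airy process can be coupled so that $R_m(\lambda)/R_m(a)\to1$ in probability.*

PROOF. By Proposition 3, we can arrange that $\xi_i=a_i$ for all $i\le m$, with probability tending to one. By (F1), $\max_{i\le m}|a_i|=o(N^{2/3})$ in probability. Since $\chi'(\alpha)=1+O(\alpha)$, it follows that $\lambda_i-\lambda_{i+1}=\sigma(a_i-a_{i+1})(1+o(1))$ in probability, uniformly in $i<m$. □

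Thus, for any $\varepsilon>0$, the probability that $R_m(\lambda)$ exceeds $1+\varepsilon$ times the 95% quantile of $R_m(a)$ is asymptotically at most 5%. This holds for all $m=o(N)$, well beyond the threshold of Proposition 5. It is a statement about the Wishart matrix. The reduction of the factor model to that matrix is a separate step, which we have not extended to growing $m$.

For a sense of scale, take the dimensions of the stock return data in [17]: $p=972$, $n=132$ and $m=9$. With identity covariance, $N\approx181$, $\theta\approx0.21$ and $\kappa\approx0.054$. The leading term of (26) is about $0.2$. That of (23), with the asymptotic value of $b_m$, is about $0.01$. These figures ignore the remainders and are only illustrative.

**6. Conclusion.** For a complex Wishart matrix with a regular upper edge, the joint Tracy–Widom distribution describes the $m$ largest eigenvalues in total variation, on a suitable scale, exactly when $m=o(n)$. The error is of order $(m/n)^{2/3}$. The linear normalization shortens the range to $m=o(n^{2/5})$ whenever $\kappa$ stays away from zero. With $N$ in place of $n$, the upper bounds require no assumption on $n/p$ or $\Sigma_p$.

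Two questions are left open. When $\theta\to0$, which can happen only at an irregular edge, we have not shown that $m=o(N)$ is necessary. Also, our proofs use the determinantal structure and do not cover real or non-Gaussian data.

## APPENDIX

PROOF OF LEMMA 2. Write $I=I_k$. We construct a linear statistic that separates the laws almost as well as the stated Gaussian shift does. We then show that the full vector separates them no better.

*Step 1: two extremal functions.* For $g,v\in C_c^\infty(\mathbb R)$, put $G(t)=g(-t^2)$, $V(t)=v(-t^2)$ and $h(t)=tV(t)$. Substitution and integration by parts give
$$\mathcal M(g):=\frac1\pi\int_{-\infty}^0g'(x)x^k\sqrt{|x|}\,dx=\frac1{2\pi}\int G(t)\,(t^{2k+1})'\,dt.$$
We also have
$$\mathcal E(v):=\frac1{\pi^2}\iint_{x,y<0}v[x,y]^2\sqrt{xy}\,dx\,dy=\frac{q(h)}\pi.$$
To check this, integrate the identity $h[s,t]^2=st\,V[s,t]^2+(hV)[s,t]$ over $[-R,R]^2$. The integral of the last term tends to zero as $R\to\infty$. Averaging over $t\mapsto-t$ turns the other term into $2s^2t^2v[-s^2,-t^2]^2$.

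Let $\mathsf T_j$ and $\mathsf U_j$ be the Chebyshev polynomials. The Hilbert transform of $\sqrt{1-t^2}\,\mathsf U_{j-1}(t)1_{[-1,1]}$ equals $\mathsf T_j$ on $[-1,1]$. Write $t^{2k+1}=\sum\beta_j\mathsf T_j$; explicitly, $t=\mathsf T_1$ and $t^5=(10\mathsf T_1+5\mathsf T_3+\mathsf T_5)/16$. Let
$$G_0=\sqrt{1-t^2}\sum_j\beta_j\mathsf U_{j-1}\,1_{[-1,1]},$$
and let $h_0$ be its Hilbert transform. Both lie in $H^{1/2}(\mathbb R)$. The function $G_0$ is even, $h_0$ is odd, and $h_0=t^{2k+1}$ on $[-1,1]$. Moreover,
$$q(h_0)=q(G_0)=\int G_0h_0'=\frac\pi2\sum_jj\beta_j^2=\pi I.$$

Contracting slightly and mollifying, we approximate $G_0$ in $H^{1/2}$ by smooth even functions supported in $(-1,1)$. Every such function has the form $g(-t^2)$ with $g$ smooth. Similarly, we replace $h_0$ by $\vartheta^{2k+1}h_0(t/\vartheta)$, with $\vartheta>1$ close to one, and then smooth and truncate it away from $[-1,1]$. Given $\eta>0$, after normalizing $g$, we obtain:

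- a function $g\in C_c^\infty(-1,\infty)$ with $q(G)=4\pi$ and $|\mathcal M(g)-\sqrt I|<\eta$;
- a function $v\in C_c^\infty(\mathbb R)$ that equals $x^k$ near $[-1,0]$, with $\mathcal E(v)<I+\eta$.

Let $\psi$ be one of the $\psi_j$ and let $s$ be the corresponding $s_j$. Put $P=\mathsf A_m$ and $Q=\psi\mathsf A_m$. Let $S$ be $\sum_{i\le m}g(x_i/L)$, centered as in (F2). Since $a_m/L\to-1$, the restriction $i\le m$ has no effect with probability tending to one. Taylor's formula and (F1) give $S(\psi(a))-S(a)\to s\mathcal M(g)$ in probability. Hence

$$S\Rightarrow\mathcal N(0,1)\ \text{under }P,\qquad S\Rightarrow\mathcal N(s\mathcal M(g),1)\ \text{under }Q. \tag{28}$$

*Step 2: the Hellinger affinity.* We claim that

$$\liminf_{m\to\infty}\int\sqrt{dP\,dQ}\ \ge\ e^{-s^2\mathcal E(v)/8}. \tag{29}$$

With probability tending to one, $a_1/L,\dots,a_m/L$ lie in any given neighborhood of $[-1,0]$. At a cost $o(1)$ in total variation, we may therefore modify $\psi$ so that $\psi=\mathrm{id}+w$, where $L^{1/2}w(Lx)\to sv(x)$ in $C^1$, with supports in a fixed compact set.

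Put $u=w\circ(\mathrm{id}+w/2)^{-1}$ and $\Theta_\pm=\mathrm{id}\pm u/2$. Then $\psi=\Theta_+\circ\Theta_-^{-1}$, and $u$ has the same scaling limit as $w$. In particular, $\|u'\|_\infty=O(L^{-3/2})$. The affinity of $P$ and $Q$ equals that of $\Theta_+^{-1}\mathsf A_m$ and $\Theta_-^{-1}\mathsf A_m$.

We bound it by a change of variables in the GUE, in the spirit of Johansson [14]. The edge-scaled eigenvalues of an $M\times M$ GUE matrix have density
$$\mathsf p(x)\propto\prod_{i<j}(x_i-x_j)^2\exp\Bigl(-\sum_i\frac{(x_i+2M^{2/3})^2}{2M^{1/3}}\Bigr).$$
Their images under $\Theta_\pm^{-1}$ have densities $\mathsf p_\pm(x)=\mathsf p(\Theta_\pm x)\prod\Theta_\pm'(x_i)$. By Jensen's inequality,
$$\log\int\sqrt{\mathsf p_+\mathsf p_-}\ \ge\ \frac12\mathbb E\log\frac{\mathsf p_+\mathsf p_-}{\mathsf p^2}=\frac12\mathbb E\Bigl[\sum_{i,j}\log\Bigl(1-\frac{u[x_i,x_j]^2}4\Bigr)-\sum_i\frac{u(x_i)^2}{4M^{1/3}}\Bigr],$$
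where $u[x,x]=u'(x)$.

Let $M\to\infty$ with $m$ fixed. The two-point intensity of the GUE is at most the product of its one-point intensities, and these converge to $\varrho$ locally uniformly. The expected spectral distribution function of the GUE is uniformly within $C/M$ of the semicircle law [12]. So the expected number of points above $-R$ is at most $CR^{3/2}$ for all $R\ge1$. This controls distant points, because $u$ has compact support and $u[x,y]^2=O(y^{-2})$ for $x$ in that support.

The affinity does not decrease when we pass to the $m$ largest points, and it is upper semicontinuous under weak convergence. Therefore
$$-8\log\int\sqrt{dP\,dQ}\le(1+O(L^{-3}))\Bigl(\iint u[x,y]^2\varrho(x)\varrho(y)\,dx\,dy+\int u'^2\varrho\Bigr).$$
As $m\to\infty$, the last integral is $O(L^{-3/2})$. The double integral tends to $s^2\mathcal E(v)$, by rescaling and dominated convergence. This proves (29).

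*Step 3: the likelihood ratio.* For a function $R$ bounded away from zero and infinity, the Cauchy–Schwarz inequality gives
$$\|RP-Q\|^2\le2\Bigl(\mathbb E_PR^{1/2}+\mathbb E_QR^{-1/2}-2\int\sqrt{dP\,dQ}\Bigr)\bigl(\mathbb E_PR^{3/2}+\mathbb E_QR^{1/2}\bigr).$$
To see this, factor $R\,dP-dQ$ as $(R^{1/4}\sqrt{dP}-R^{-1/4}\sqrt{dQ})(R^{3/4}\sqrt{dP}+R^{1/4}\sqrt{dQ})$.

Take $R=\exp(s\sqrt I\,S-s^2I/2)$, truncated to $[1/H,H]$. Let $m\to\infty$, then $\eta\to0$, and then $H\to\infty$. By (28), both $\mathbb E_PR^{1/2}$ and $\mathbb E_QR^{-1/2}$ tend to $e^{-s^2I/8}$, and the second bracket stays bounded. By (29), the first bracket tends to zero. Hence $\|RP-Q\|\to0$ in this iterated limit.

The same statistic $S$ serves for all $j$. With $\mathsf z$ standard normal, we conclude from (28) that
$$\Bigl\|\sum_j\omega_j\,\psi_j\mathsf A_m\Bigr\|\to\mathbb E\Bigl|\sum_j\omega_j\,e^{s_j\sqrt I\,\mathsf z-s_j^2I/2}\Bigr|=\Bigl\|\sum_j\omega_j\,\mathcal N(s_j\sqrt I,1)\Bigr\|.\qquad\square$$
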